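\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\md}[1]{\mathbf{#1}}
\newcommand{\tm}[1]{\widetilde{\mathbf{#1}}}
\DeclareMathOperator{\Atp}{Atp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Autotopism groups of finite semifields of dimension at most 5 over a nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hughes conjectured that the autotopism group of every finite semifield is solvable. We prove the conjecture for all semifields of dimension at most~5 over one of their nuclei. The new case is dimension~4, where no restriction is placed on the characteristic or on the order of the nucleus.

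Along the way we obtain restrictions, valid in every dimension, on the $p$-subgroups of the autotopism group of a semifield of characteristic~$p$.
\end{abstract}

{\bf MSC classes:} 12K10, 17A35, 17A36, 51E15

\section{Introduction}
A {\it finite semifield} is a finite non-zero ring with identity, not necessarily associative, that has no zero divisors. Such rings coordinatize the finite translation planes whose duals are also translation planes. We refer to~\cite{HP,LP} for the general theory.

Let $S$ be a finite semifield. Its {\it left}, {\it middle}, and {\it right nuclei} consist of the elements $a\in S$ satisfying, respectively,
$$(ax)y=a(xy),\qquad (xa)y=x(ay),\qquad (xy)a=x(ya)$$
for all $x,y\in S$. Each nucleus is a field, and $S$ is a vector space over it. An {\it autotopism} of $S$ is a triple $(\alpha,\beta,\gamma)$ of additive bijections of $S$ such that $\alpha(x)\beta(y)=\gamma(xy)$ for all $x,y\in S$. Autotopisms form a group $\Atp(S)$.

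A conjecture going back to Hughes~\cite{H59} asserts that $\Atp(S)$ is always solvable; see~\cite[Chapter~VIII, Section~6]{HP} and~\cite[Problem~11.76]{Kou}. If $S$ is not a field, then the full collineation group of the projective plane over $S$ is an extension of a $p$-group by $\Atp(S)$, where $p$ is the characteristic. So the conjecture says that finite non-Desarguesian semifield planes have solvable collineation groups.

We recall what is known. The conjecture holds if $S$ has odd dimension over a nucleus. This is a classical application of the Feit--Thompson theorem; see~\cite{BH,HP}. Ganley~\cite{Ga} proved it for semifields of order $2^n$ with $n$ not divisible by~$4$. Kravtsova has studied which particular groups can occur in $\Atp(S)$ when $S$ has odd order, among them the alternating group $A_5$~\cite{Kr}; we do not use these results. The conjecture has also been verified for various explicit families. A recent example, with a discussion of the state of the problem, is given by K\"olsch, Levinshteyn, and Tenn~\cite{KLT}.

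Our main result settles the conjecture for semifields that are four-dimensional over a nucleus.

\begin{theorem}\label{th:1}
Let $S$ be a finite semifield of dimension at most $5$ over one of its nuclei. Then $\Atp(S)$ is solvable.
\end{theorem}

We claim no novelty for dimensions other than~$4$. They are included because the proof covers them at no extra cost.

\begin{cor}
The collineation group of a non-Desarguesian plane over a semifield as in Theorem~\ref{th:1} is solvable. In particular, this holds for all non-Desarguesian semifield planes of order $p^4$, where $p$ is a prime.
\end{cor}

To prove Theorem~\ref{th:1}, we decompose $S$ into eigenspaces of an autotopism. The absence of zero divisors forces these eigenspaces to have equal dimensions. For a minimal non-solvable group, this leaves few possible modules and few invariant products, and we find a zero divisor in each case. Autotopisms whose order is a power of the characteristic need a separate argument, which works in every dimension. As we explain in Lemma~\ref{l:spread}, $\Atp(S)$ acts on each nucleus $\F$ by field automorphisms. Let $\Atp_\F(S)$ be the kernel of this action.

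\begin{theorem}\label{th:2}
Let $S$ be a finite semifield of characteristic $p$ and of dimension $m$ over a nucleus $\F$. Then the following statements hold:
\begin{enumerate}[$(i)$]
\item if $p$ divides $|\Atp_\F(S)|$, then $p$ divides $m$;
\item if $p=2$, then the order of a Sylow $2$-subgroup of $\Atp_\F(S)$ divides $m$.
\end{enumerate}
\end{theorem}

The closest earlier results known to us concern Baer collineations and are due to Foulser~\cite{Fo} and Ganley~\cite{Ga}. A group whose order is not divisible by~$4$ is solvable, so part~$(ii)$ gives Ganley's theorem with the prime field replaced by any nucleus.

We do not prove the conjecture in general. The next case is the following.

\begin{question}
Let $S$ be a finite semifield of odd order and of dimension $6$ over a nucleus. Is $\Atp(S)$ solvable?
\end{question}

The plan of the paper is as follows. In Section~2, we pass to spread sets, study eigenspaces of their automorphisms, and prove Theorem~\ref{th:2}. In Section~3, we show that only four minimal non-solvable groups can occur when $m\leq5$. In Section~4, we exclude these groups and so prove Theorem~\ref{th:1}.

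\section{Spread sets and their automorphisms}
In this section, we restate the problem in terms of linear maps and prove Theorem~\ref{th:2}. The passage to spread sets is standard; see~\cite{LP}.

Let $\F$ be a field of order $p^k$, and let $U$ and $V$ be $\F$-spaces of dimension $m\geq1$. By a {\it spread set of rank $m$} we mean an additive subgroup $W\subseteq\Hom_\F(U,V)$ of order $p^{km}$ whose non-zero elements are invertible. Note that $W$ is an $\F_p$-space but need not be an $\F$-space. For each non-zero $u\in U$, the {\it evaluation map} $W\to V$, $w\mapsto wu$, is injective and hence bijective.

Denote by $\Aut(W)$ the group of pairs $g=(g_U,g_V)\in GL(U)\times GL(V)$ such that $g_VWg_U^{-1}=W$. This group acts on $U$, $V$, and $W$. We write $X^H$ for the set of fixed points of $H$ in a module $X$. The transposes of the elements of $W$ form a spread set in $\Hom_\F(V^*,U^*)$ with the same group, so we may interchange $U$ and $V$ after dualizing.

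\begin{lem}\label{l:spread}
Let $S$ be a finite semifield of dimension $m$ over a nucleus $\F$. Then $\Atp(S)$ acts on $\F$ by field automorphisms, and the kernel $\Atp_\F(S)$ embeds in $\Aut(W)$ for some spread set $W$ of rank $m$ over $\F$. In particular, $\Atp(S)$ is solvable if $\Aut(W)$ is.
\end{lem}
\begin{proof}
For the left nucleus, take $U=V=S$ and let $W$ consist of the maps $x\mapsto xy$. For the right nucleus, use the maps $y\mapsto xy$. For the middle nucleus, take $U=S$ and $V=\Hom_{\F_p}(S,\F_p)$, and let $W$ consist of the maps $x\mapsto(y\mapsto\lambda(xy))$, where $\lambda\in V$. In each case $|W|=|S|$ and the non-zero elements of $W$ are invertible. An autotopism $(\alpha,\beta,\gamma)$ acts on $(U,V)$ as $(\alpha,\gamma)$, $(\beta,\gamma)$, or $(\alpha,(\beta^{-1})^*)$, respectively. This action is faithful and preserves $W$.

Let $K$ be the ring of pairs $(a,b)$ of additive endomorphisms of $U$ and $V$ with $bw=wa$ for all $w\in W$. In the three cases this condition reads
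$$b(xy)=a(x)y,\qquad b(xy)=xa(y),\qquad xb^*(y)=a(x)y.$$
Substituting $x=1$ and $y=1$ identifies $K$ with the corresponding nucleus $\F$. Thus $W$ consists of $\F$-linear maps. The group $\Atp(S)$ acts on $K$ by conjugation, the kernel of this action consists of $\F$-linear pairs, and the quotient by the kernel is cyclic.
\end{proof}

From now on, $W$ is a spread set of rank $m$ over $\F$.

\begin{lem}\label{l:fields}
The ring of pairs $(a,b)\in\End(U)\times\End(V)$ with $bw=wa$ for all $w\in W$ is a field. The kernels of the actions of $\Aut(W)$ on $U$, $V$, and $W$ are cyclic.
\end{lem}
\begin{proof}
If $(a,b)$ is such a pair and $au=0$ for some $u\neq0$, then $bV=bWu=0$, so $b=0$ and $a=0$. Hence the ring has no zero divisors, and it is a field by Wedderburn's theorem. It contains the kernel of the action on $W$.

The kernel of the action on $U$ embeds in the ring $\{b\in\End(V)\mid bW\subseteq W\}$. A non-zero element $b$ of this ring is invertible, since $b=(bw)w^{-1}$ for $0\neq w\in W$. So this ring is also a field. For $V$, pass to transposes.
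\end{proof}

For a subgroup $H\leq\Aut(W)$ and a homomorphism $\chi:H\to\F^\times$, put $U_\chi=\{u\in U\mid hu=\chi(h)u\text{ for all }h\in H\}$, and define $V_\chi$ in the same way.

\begin{lem}\label{l:eigen}
Let $H\leq\Aut(W)$. Then the following statements hold.
\begin{enumerate}[$(i)$]
\item If $W^H\neq0$, then $U$ and $V$ are isomorphic $\F H$-modules.
\item If $U_\chi\neq0$ and $V_\chi\neq0$ for some $\chi$, then $W^H\neq0$, and
$$\dim_{\F_p}W^H=k\dim_\F U_\psi$$
for every $\psi$ such that $U_\psi\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
A non-zero element of $W^H$ is an isomorphism of $\F H$-modules, which proves~$(i)$. Take $0\neq u\in U_\chi$. For $h\in H$ and $w\in W$, we have $h_Vwh_U^{-1}u=\chi(h)^{-1}h_V(wu)$. Therefore evaluation at $u$ maps $W^H$ bijectively onto $V_\chi$. Thus $W^H\neq0$ and $U\cong V$. The same computation with $\psi$ in place of $\chi$ now gives $|W^H|=|V_\psi|=|U_\psi|$.
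\end{proof}

Let $P$ be a $p$-subgroup of $\Aut(W)$. It fixes a non-zero element of $W$, which we use to identify $V$ with $U$. Then $P\leq GL(U)$, and $P$ acts on $W\subseteq\End(U)$ by conjugation. Evaluation at a non-zero vector of $U^P$ is an isomorphism of $\F_pP$-modules $W\to U$. We use these identifications in the next two proofs.

\begin{prop}\label{p:cyclic}
If $g\in\Aut(W)$ has order $p$, then all Jordan blocks of $g$ on $U$ have size $p$.
\end{prop}
\begin{proof}
Put $N=g-1\in\End(U)$, and let $s$ be the least integer with $N^s=0$. Then $2\leq s\leq p$. For $w\in W$, put
$$\Delta(w)=gwg^{-1}-w=(Nw-wN)g^{-1}.$$
Since $W\cong U$, we have $\Delta^s=0$ and $\Delta^{s-1}\neq0$ on $W$. Hence
$$\sum_{i=0}^s(-1)^i\binom{s}{i}N^{s-i}wN^i=0\qquad\text{for all }w\in W.$$
Choose $x\in U$ with $u=N^{s-1}x\neq0$, and $w\in W$ with $wu=x$. Apply the last equality to $N^{s-2}x$. Only the term with $i=1$ remains, and it gives $su=0$. So $s=p$.

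Now take $w\in W$ with $w_1=\Delta^{p-1}(w)\neq0$. For $y\in\ker N$, we have $w_1y=N^{p-1}wy$. As $w_1$ is invertible, $\dim\ker N\leq\dim N^{p-1}U$. The left side is the number of all Jordan blocks, and the right side is the number of blocks of size~$p$.
\end{proof}

\begin{prop}\label{p:free}
Suppose that $p=2$ and $P$ is a $2$-subgroup of $\Aut(W)$. Then $U$ and $V$ are free $\F P$-modules, and $W$ is a free $\F_2P$-module.
\end{prop}
\begin{proof}
The module $U$ embeds in its injective hull, which is free of rank $\dim U^P$. So it suffices to show that $m=|P|\dim U^P$. We use induction on $|P|$. Let $g$ be a central involution of $P$ and put $U_0=U^g$. By Proposition~\ref{p:cyclic}, we can write $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with blocks of size $m/2$, where the first block corresponds to $U_0$. By Lemma~\ref{l:eigen}, the restrictions of the elements of $W^g$ to $U_0$ form a spread set $W_0$ of rank $m/2$, on which $P$ acts. The claim follows by induction once we show that only $1$ and $g$ act trivially on $U_0$.

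Suppose that $h\in P$ acts trivially on $U_0$. Since $h$ commutes with $g$, we have $h=\left(\begin{smallmatrix}1&\theta\\0&1\end{smallmatrix}\right)$ for some $\theta\in\End(U_0)$. The elements of $W^g$ are the matrices
$$\begin{pmatrix}X&\beta(X)\\0&X\end{pmatrix},\qquad X\in W_0,$$
where $\beta:W_0\to\End(U_0)$ is additive. They are fixed by $h$ because $W\cong U$. Hence $\theta$ commutes with $W_0$, and $\F_2[\theta]$ is a field by Lemma~\ref{l:fields}.

Fix $X\in W_0$. As $W$ is a free $\F_2\langle g\rangle$-module, the corresponding element of $W^g$ equals $gwg+w$ for some $w\in W$. Then $w$ has the form $\left(\begin{smallmatrix}A&B\\X&D\end{smallmatrix}\right)$, and
$$gwg+w=\begin{pmatrix}X&A+D+X\\0&X\end{pmatrix},\qquad
hwh+w=\begin{pmatrix}\theta X&A\theta+\theta D+\theta^2X\\0&\theta X\end{pmatrix}.$$
Both matrices lie in $W^g$. Therefore $\theta X\in W_0$ and
\begin{equation}\label{e:beta}
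\beta(\theta X)+\theta\beta(X)=(A\theta+\theta A)+(\theta^2+\theta)X.
\end{equation}

Over $\F_2$, a sum of two commuting semisimple operators is semisimple. In particular, the operator $A\mapsto A\theta+\theta A$ on $\End(U_0)$ is semisimple. Let $\pi$ be the projection onto its kernel along its image. It commutes with left multiplication by $\theta$. Applying $\pi$ to~\eqref{e:beta} and writing $\delta=\pi\beta$, we get
$$\delta(\theta X)+\theta\delta(X)=(\theta^2+\theta)X\qquad\text{for all }X\in W_0.$$
For the same reason, the operator $\Theta$ on $\Hom_{\F_2}(W_0,\End(U_0))$ given by $(\Theta f)(X)=f(\theta X)+\theta f(X)$ is semisimple. The map $X\mapsto(\theta^2+\theta)X$ equals $\Theta\delta$ and is annihilated by $\Theta$, so it is zero. Thus $\theta^2+\theta=0$ in the field $\F_2[\theta]$, and $h\in\{1,g\}$.
\end{proof}

Theorem~\ref{th:2} follows from Lemma~\ref{l:spread} and Propositions~\ref{p:cyclic} and~\ref{p:free}.

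\section{Minimal non-solvable subgroups}
Throughout this section, we assume that $m\leq5$ and that $G\leq\Aut(W)$ is a non-solvable group all of whose proper subgroups are solvable. Then $G$ is perfect, so $G\leq SL(U)\times SL(V)$. By Lemma~\ref{l:fields}, $G$ acts non-trivially on each of $U$, $V$, and $W$. Every proper normal subgroup of $G$ lies in the Frattini subgroup $\Phi$, since otherwise $G$ would be a product of a solvable normal subgroup and a solvable maximal subgroup. Thus $G/\Phi$ is a non-abelian simple group. A bar over a module denotes extension of scalars to an algebraic closure $\overline{\F}$ of $\F$.

\begin{lem}\label{l:order}
Either $p$ is odd, $p$ does not divide $|G|$, and $m\in\{2,4\}$, or $p=2$, $m=4$, and a Sylow $2$-subgroup of $G$ has order $4$. In both cases $p$ does not divide $|\Phi|$.
\end{lem}
\begin{proof}
The order of a non-abelian simple group is divisible by~$4$, by the Feit--Thompson theorem~\cite{FT}. So for $p=2$ all assertions follow from Proposition~\ref{p:free}.

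Let $p$ be odd and let $g\in G$ be an involution. If $g$ has both eigenvalues $\pm1$ on $U$ or on $V$, then it has a common eigenvalue on $U$ and $V$. By Lemma~\ref{l:eigen}, its two eigenspaces have equal dimensions, so $m$ is even. Otherwise $g$ acts as $-1$ on $U$ or on $V$, and $m$ is even because the determinant is~$1$. Hence $m\in\{2,4\}$, and $p$ does not divide $|G|$ by Proposition~\ref{p:cyclic}.
\end{proof}

\begin{lem}\label{l:central}
The subgroup $\Phi$ is central in $G$.
\end{lem}
\begin{proof}
By Maschke's theorem, $\overline{U}$ is the direct sum of its homogeneous $\Phi$-components. There are at most four of them, and $S_4$ is solvable, so the perfect group $G$ preserves each. The same is true for $\overline{V}$. It suffices to show that $\Phi$ acts by scalars on every component.

Suppose that some component is a sum of copies of an irreducible $\Phi$-module $Y$ of dimension $d$, where $2\leq d\leq4$. The image of $\Phi$ in the endomorphism ring of this component spans an algebra isomorphic to $\End(Y)$. The action of $G$ on this algebra by conjugation gives a homomorphism $G\to PGL(Y)$. Let $L$ be its image. Then $L$ is perfect and irreducible, and its proper subgroups are solvable. Choose a minimal normal subgroup $E$ of $L$ in the image of $\Phi$. It is an elementary abelian group of order prime to $p$. Commutators of lifts to $GL(Y)$ define an $L$-invariant alternating pairing $E\times E\to\overline{\F}^{\times}$, which is either trivial or non-degenerate.

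If the pairing is trivial, then the lifts have between two and four common eigenspaces. The perfect group $L$ preserves each of them, contrary to irreducibility.

So the pairing is non-degenerate. Then $|E|=e^2$ and the lifts span a full matrix algebra of degree $e$, where $e$ divides $d$. If $e\in\{2,3\}$, then $\Aut(E)\cong GL_2(e)$ is solvable, so $E$ is central in $L$; this contradicts the minimality of $E$. Hence $e=d=4$, and the lifts span $\End(Y)$. The centralizer of $E$ in $PGL(Y)$ therefore embeds in $\Hom(E,\overline{\F}^{\times})$, and so equals $E$. It follows that $L/E$ is a minimal non-solvable subgroup of $Sp_4(2)\cong S_6$. Thus $L/E\cong A_5$ and $|L|=960$. There are exactly two perfect groups of order $960$, and both are split extensions $2^4{:}A_5$~\cite{HoPl}. So $L$ has a proper non-solvable subgroup; a contradiction.
\end{proof}

\begin{prop}\label{p:groups}
If $p=2$, then $G\cong A_5$. If $p$ is odd, then $G$ is a quotient of $SL_2(5)$ or of $SL_2(7)$.
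\end{prop}
\begin{proof}
By Lemma~\ref{l:central}, $G$ is a perfect central extension of $G/\Phi$. Recall that the Schur multiplier of $PSL_2(r)$ has order~$2$ for odd $r\geq5$ with $r\neq9$.

Let $p=2$. A simple group with Sylow $2$-subgroups of order~$4$ is isomorphic to $PSL_2(r)$ with $r\equiv\pm3\pmod8$~\cite{GW}. Since $|\Phi|$ is odd, $\Phi=1$. A non-trivial representation of this group in characteristic~$2$ has degree at least $(r-1)/2$~\cite{LS}. Hence $r=5$.

Let $p$ be odd. Since $p$ does not divide $|G|$, the module $\overline{U}$ lifts to characteristic zero. The non-abelian simple groups with a non-trivial complex projective representation of degree at most~$4$ are $A_5$, $A_6$, $A_7$, $PSL_2(7)$, and $PSp_4(3)$~\cite{Bl}. The groups $A_6$, $A_7$, and $PSp_4(3)$ contain $A_5$ as a proper subgroup. Therefore $G/\Phi$ is $A_5\cong PSL_2(5)$ or $PSL_2(7)$.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}
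By Lemma~\ref{l:spread}, it suffices to show that a group $G$ as in Section~3 does not exist. We assume that it does and keep the notation of that section. The argument is divided into several lemmas. All character data used below can be read from~\cite{Atlas,MAtlas}.

\begin{lem}\label{l:even}
The characteristic $p$ is odd.
\end{lem}
\begin{proof}
Suppose that $p=2$. Then $G\cong A_5$ and $m=4$, and the modules $U$, $V$, and $W$ are projective by Proposition~\ref{p:free}. Let $t\in G$ have order~$3$. The projective indecomposable $\overline{\F}G$-modules have dimensions $12$, $8$, $8$, and $4$, and the fixed spaces of $t$ in them have dimensions $4$, $2$, $2$, and $2$. The last module is obtained by extension of scalars from the self-dual module
$$A=\{x\in\F_2^5\mid x_1+\dots+x_5=0\}.$$
So $U\cong V\cong A\otimes\F$. By Lemma~\ref{l:eigen}, $\dim_{\F_2}W^t=2k$, which is half of $\dim_{\F_2}W$. Hence $W$ is a direct sum of copies of $A$.

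Fix one copy. Its inclusion in $\Hom_\F(U,V)$ is given by an $\F$-valued invariant trilinear form on $A$. Since $A$ is projective, the dimension of the space of such forms can be computed from the ordinary character of degree~$4$, and it equals $(64+20-24)/60=1$. The form is therefore a multiple of the non-zero form $\sum_ix_iy_iz_i$. The element $(1,1,0,0,0)\in A$ then gives a non-zero element of $W$ of rank at most~$2$; a contradiction.
\end{proof}

Let $\Gamma$ be the group $SL_2(5)$ or $SL_2(7)$ that maps onto $G$. Then $p$ does not divide $|\Gamma|$. Denote by $z$ the central involution of $\Gamma$, by $t$ an element of order~$3$, and by $\omega\in\overline{\F}$ a primitive cube root of unity. Table~\ref{t:1} lists the irreducible $\overline{\F}\Gamma$-modules, named by their dimensions. The element $z$ acts as $1$ on the modules in the left block and as $-1$ on those in the right block.

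\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||ccccc|cccc|}
\hline
$SL_2(5)$&$\md1$&$\md3$&$\md3'$&$\md4$&$\md5$&$\md2$&$\md2'$&$\tm4$&$\tm6$\\
\hline
$\dim X^t$&1&1&1&2&1&0&0&2&2\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c||cccccc|ccccc|}
\hline
$SL_2(7)$&$\md1$&$\md3$&$\md3'$&$\md6$&$\md7$&$\md8$&$\tm4$&$\tm4'$&$\tm6$&$\tm6'$&$\tm8$\\
\hline
$\dim X^t$&1&1&1&2&3&2&2&2&2&2&2\\
\hline
\end{tabular}
\end{center}
\caption{Irreducible modules $X$ and the fixed spaces of $t$}\label{t:1}
\end{table}

Each irreducible module can be realized over the finite field generated by its traces. For $SL_2(5)$, this field is $\F_p(\sqrt5)$ for the modules of dimensions $2$ and $3$, and $\F_p$ for the others. All these modules are self-dual, and
\begin{equation}\label{e:five}
\begin{gathered}
\md2\otimes\md2=\md1\oplus\md3,\qquad \md2'\otimes\md2'=\md1\oplus\md3',\qquad \md2\otimes\md2'=\md4,\\
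\md4\otimes\md4\cong\tm4\otimes\tm4=\md1\oplus\md3\oplus\md3'\oplus\md4\oplus\md5.
\end{gathered}
\end{equation}
For $SL_2(7)$, the field is $\F_p(\sqrt{-7})$ for the modules of dimensions $3$ and $4$, and $\F_p$ for $\md7$ and $\md8$. The modules $\md3'$ and $\tm4'$ are dual to $\md3$ and $\tm4$, and
\begin{equation}\label{e:seven}
\md3\otimes\md3'=\md1\oplus\md8,\qquad \tm4\otimes\tm4'=\md1\oplus\md7\oplus\md8.
\end{equation}

If $M$ is an irreducible $\F_p\Gamma$-submodule of $W$, then $\overline{M}=M\otimes_{\F_p}\overline{\F}$ is a sum of distinct Galois conjugate irreducible modules. Evaluation extends to a $\Gamma$-invariant bilinear map $\overline{M}\times\overline{U}\to\overline{V}$. We also use Chevalley's theorem: over a finite field, a form of degree $d$ in more than $d$ variables has a non-trivial zero.

Each of $\overline{U}$ and $\overline{V}$ is a non-trivial module of dimension $2$ or $4$, so it has one of the following types:
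\begin{enumerate}[(a)]
\item a sum of irreducible modules of dimension~$2$;
\item a sum of an irreducible module of dimension~$2$ and two trivial modules;
\item an irreducible module of dimension~$4$, or a sum of $\md1$ and an irreducible module of dimension~$3$.
\end{enumerate}
Types (a) and (b) occur only for $\Gamma=SL_2(5)$.

\begin{lem}\label{l:types}
Both $\overline{U}$ and $\overline{V}$ have type {\rm(c)}.
\end{lem}
\begin{proof}
By transposition, it suffices to consider $\overline{U}$. Suppose that it has type~(b). Then $z$ has both eigenvalues $\pm1$ on $U$, and hence on $V$ by Lemma~\ref{l:eigen}. So $\overline{V}$ also has type~(b). The same lemma gives $\dim_{\F_p}W^\Gamma=2k$. On the other hand, restriction to the $(-1)$-eigenspaces of $z$ embeds $W^\Gamma$ in the space of homomorphisms between two absolutely irreducible $\F\Gamma$-modules. This space has dimension at most $k$ over $\F_p$; a contradiction. Thus neither module has type~(b).

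Suppose that both modules have type~(a). Choose a non-trivial irreducible submodule $M$ of $W$. By~\eqref{e:five}, the constituents of $\overline{M}$ are among $\md3$, $\md3'$, and $\md4$. Write $[\ ,\ ]$ for the invariant alternating forms on $\md2$ and $\md2'$.

If $\overline{M}=\md4$, take a non-zero $w\in M$ that is isotropic for the invariant quadratic form. Then $w=s\otimes s'$ in $\md2\otimes\md2'$. Every invariant map from $\md4\times\md2$ to a two-dimensional irreducible module is a multiple of the contraction $(s\otimes s',x)\mapsto[s,x]s'$. Hence $w$ annihilates the vector $s$ in any summand $\md2$ of $\overline{U}$. Similarly, it annihilates $s'$ in any summand $\md2'$.

Otherwise $M$ is a three-dimensional module over $\F_p(\sqrt5)$. Again take a non-zero isotropic vector $w\in M$. Its components in $\md3=S^2(\md2)$ and $\md3'=S^2(\md2')$ are squares $s^2$ and $s'^2$, one of which may be zero. By~\eqref{e:five}, only the first component acts on a summand $\md2$ of $\overline{U}$, and it acts through multiples of the map $x\mapsto[s,x]s$. So $w$ has a non-zero kernel on this summand. The same holds for a summand $\md2'$. In both cases $w$ is not invertible; a contradiction.

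Finally, suppose that $\overline{U}$ has type~(a) and $\overline{V}$ has type~(c). Then $U^t=0$ and $V^t\neq0$, so $W^t=0$ by Lemma~\ref{l:eigen}$(i)$. Let $M$ be an irreducible submodule of $W$. By Table~\ref{t:1}, the constituents of $\overline{M}$ have dimension~$2$. Take $0\neq w\in M$, with components $s\in\md2$ and $s'\in\md2'$. We use~\eqref{e:five} again. If $\overline{V}=\tm4$, then $w\overline{U}=0$. If $\overline{V}=\md4$, then $w\overline{U}\subseteq s\otimes\md2'+\md2\otimes s'$. If $\overline{V}=\md1\oplus S^2(\md2)$, then $w\overline{U}\subseteq\md1\oplus s\cdot\md2$, and the case $\overline{V}=\md1\oplus\md3'$ is symmetric. Thus $w$ has rank at most~$3$; a contradiction.
\end{proof}

The next lemma allows us to work over the prime field.

\begin{lem}\label{l:descent}
We have $\dim_{\F_p}W^t=2k$, and $k$ is odd. Every irreducible constituent of $\overline{U}$ and $\overline{V}$ can be realized over $\F_p$. In particular, $U=U_0\otimes\F$ and $V=V_0\otimes\F$ for some $\F_p\Gamma$-modules $U_0$ and $V_0$.
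\end{lem}
\begin{proof}
By Lemma~\ref{l:types}, the eigenvalues of $t$ on $\overline{U}$ and on $\overline{V}$ are $1,1,\omega,\omega^2$. Lemma~\ref{l:eigen}$(ii)$, applied to the eigenvalue~$1$, gives $\dim_{\F_p}W^t=2k$. If $\omega\in\F$, then the eigenvalue $\omega$ gives $\dim_{\F_p}W^t=k$, which is impossible. Hence $\F$ does not contain $\F_{p^2}$, that is, $k$ is odd. The traces of the non-trivial constituents of $\overline{U}$ and $\overline{V}$ lie in $\F\cap\F_{p^2}=\F_p$, and the remaining assertions follow.
\end{proof}

We need two sources of degenerate elements.

\begin{lem}\label{l:zeros}
Suppose that $\Gamma=SL_2(5)$. Then the following statements hold.
\begin{enumerate}[$(i)$]
\item Let $Y$ be an absolutely irreducible $\F_p\Gamma$-module of dimension~$3$. Then every invariant quartic form on $\overline{Y}$ vanishes at some non-zero vector of $Y$.
\item Let $A$ and $B$ be $\F_p\Gamma$-modules with $\overline{A}=\md4$ and $\overline{B}\in\{\md4,\tm4\}$, and let $\tau$ be an $\F$-valued invariant trilinear form on $A\times B\times B$. Then, for each of the three arguments, there is a non-zero vector whose substitution turns $\tau$ into a degenerate bilinear form.
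\end{enumerate}
\end{lem}
\begin{proof}
The space of invariant quartic forms on $\overline{Y}$ is one-dimensional, so it is spanned by the square of the invariant quadratic form on $Y$. Thus $(i)$ follows from Chevalley's theorem.

By~\eqref{e:five}, $\tau$ is unique up to a scalar. So we may assume that it takes values in $\F_p$, and it is symmetric or skew-symmetric in the last two arguments. Write $B=B^t\oplus B_1$, where $t$ has eigenvalues $\omega$ and $\omega^2$ on $\overline{B_1}$. For $a\in A^t$, the form $\tau(a,\cdot,\cdot)$ is $t$-invariant, so $B^t$ and $B_1$ are orthogonal with respect to it. The $t$-invariant symmetric forms on $B_1$ make up a one-dimensional space, and so do the skew-symmetric ones. Since $\dim A^t=2$, there is a non-zero $a\in A^t$ with $\tau(a,B_1,B_1)=0$. For any non-zero $b\in B_1$, we then have $\tau(a,b,B)=\tau(a,B,b)=0$. The vectors $a$, $b$, and $b$ are as required.
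\end{proof}

\begin{lem}\label{l:fixed}
We have $W^\Gamma\neq0$.
\end{lem}
\begin{proof}
Suppose that $W^\Gamma=0$. By Table~\ref{t:1}, every non-trivial irreducible module $X$ satisfies $\dim X^t\leq\frac12\dim X$, with equality only if $\dim X=4$. Since $\dim_{\F_p}W=4k$, Lemma~\ref{l:descent} shows that all constituents of $\overline{W}$ have dimension~$4$. They can be realized over $\F_p$; for $\Gamma=SL_2(7)$, this is because $\sqrt{-7}\in\F_p$ by Lemma~\ref{l:descent}. So $W$ has an absolutely irreducible submodule $M$ of dimension~$4$.

Assume first that $\overline{U}$ and $\overline{V}$ are irreducible. Then $z$ acts as $-1$ on none or on exactly two of $M$, $U$, and $V$. This is impossible for $SL_2(7)$. For $SL_2(5)$, evaluation defines an invariant trilinear form on $M\times U_0\times V_0^*$ to which Lemma~\ref{l:zeros}$(ii)$ applies. It gives a non-zero element of $M$ that is not invertible; a contradiction.

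By Lemma~\ref{l:eigen}$(ii)$, $U$ and $V$ cannot both have trivial summands. After transposition, we may therefore assume that $\overline{U}$ is irreducible and $V_0=\F_p\oplus Y$, where $Y$ is absolutely irreducible of dimension~$3$. Non-zero elements of $M$ are surjective, so both components of the map $M\times U\to\F\oplus(Y\otimes\F)$ are non-zero. The first component shows that $M\cong U_0^*$. The second then shows that $Y$ occurs in $U_0^*\otimes U_0$. By~\eqref{e:seven}, we have $\Gamma=SL_2(5)$, and by~\eqref{e:five}, $Y$ occurs exactly once. Hence the second component is an $\F$-multiple of an invariant bilinear map $b:M\times U_0\to Y$.

For $\xi\in Y^*$, the determinant of the bilinear form $\xi\circ b$ is an invariant quartic form in $\xi$, as $\Gamma$ is perfect. By Lemma~\ref{l:zeros}$(i)$, it vanishes at some non-zero $\xi\in Y^*$. So there is a non-zero $w\in M$ with $\xi(b(w,U_0))=0$. This $w$ is not surjective; a contradiction.
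\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Lemmas~\ref{l:fixed} and~\ref{l:eigen}$(i)$, we may assume that $U=V$ as $\Gamma$-modules. Then $W$ is an $\F_p\Gamma$-submodule of $\End(U_0)\otimes\F$.

Suppose that $U_0=\F_p\oplus Y$ with $\dim Y=3$. Evaluation at a non-zero fixed vector is an isomorphism of $\F_p\Gamma$-modules $W\to U$. So $W$ has a submodule $M\cong Y$. If $\Gamma=SL_2(5)$, then the determinant vanishes at a non-zero element of $M$ by Lemma~\ref{l:zeros}$(i)$. If $\Gamma=SL_2(7)$, then~\eqref{e:seven} shows that the only copy of $Y$ in $\End(U_0)$ is $\Hom(\F_p,Y)$. So the elements of $M$ have rank at most~$1$. Both cases are impossible.

Therefore $\overline{U}$ is irreducible. By~\eqref{e:five} and~\eqref{e:seven}, $\End(\overline{U})$ is $\md1\oplus\md3\oplus\md3'\oplus\md4\oplus\md5$ or $\md1\oplus\md7\oplus\md8$. Let $M$ be a non-trivial absolutely irreducible submodule of $W$. Since $\End(\overline{U})$ is multiplicity-free, $M=\lambda M_0$ for some $\lambda\in\F^\times$ and some submodule $M_0$ of $\End(U_0)$. The determinant is a quartic form on $M_0$ over $\F_p$ without non-trivial zeros, so $\dim M\leq4$ by Chevalley's theorem. Hence $\Gamma=SL_2(5)$ and $\dim M\in\{3,4\}$, contrary to Lemma~\ref{l:zeros}.

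So $W$ has no non-trivial absolutely irreducible submodules. Since $\Gamma$ acts non-trivially on $W$, it follows that $\Gamma=SL_2(5)$ and $\sqrt5\notin\F_p$, and that $W$ is a sum of $c$ trivial modules and $d$ copies of the six-dimensional module with constituents $\md3$ and $\md3'$. Computing the dimensions of $W$ and $W^t$, we obtain
$$c+6d=4k,\qquad c+2d=2k.$$
Thus $k=2d$, whereas $k$ is odd by Lemma~\ref{l:descent}. This contradiction shows that $\Aut(W)$ is solvable, and the theorem follows from Lemma~\ref{l:spread}.
\end{proof}

\end{document}
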